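\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{fullpage}

\newcommand{\G}{\mathsf{G}}
\newcommand{\GC}{\mathsf{GC}}
\newcommand{\PG}{\mathsf{P}}
\newcommand{\NG}{\mathsf{N}}
\newcommand{\RG}{\mathsf{R}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\grt}{\mathfrak{grt}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Conf}{Conf}

\theoremstyle{plain}
\newtheorem{main-theorem}{Theorem}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

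\title{The homology of planar graphs in the Kontsevich graph complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Planar graphs span a subcomplex of the Kontsevich graph complex. We compute its homology in all loop orders and for both parities. In the even case the odd wheels form a basis. In the odd case there is one trivalent class in each loop order, and one further class in each of the loop orders $6,10,14,\dots$. The proof compares the complex of convex $3$-polytopes with the ribbon graph complex of $\M_{0,n}$. As an application we show that cycles drawn on a fixed surface detect only a subexponential part of the Grothendieck--Teichm\"uller Lie algebra, and that detecting a positive proportion of it requires graphs whose genus is linear in the loop order. The case of five loops is worked out explicitly.
\end{abstract}

\maketitle

\section{Introduction and outline}

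\subsection{Introduction}
The Kontsevich graph complex $\G_d$ is spanned by connected graphs whose vertices are at least trivalent, and its differential contracts edges. It was introduced in \cite{K2} to describe the stable homology of Lie algebras of Hamiltonian vector fields. Its homology also governs the symmetries of the little discs operads \cite{W1} and the top weight cohomology of the moduli spaces of curves \cite{CGP}. Up to regrading there are two such complexes, the even one $\G_2$ and the odd one $\G_3$. Each is a direct sum of finite-dimensional complexes $\G_d^g$, where $g$ is the loop number. We write $H_e(\G_d^g)$ for the homology carried by graphs with $e$ edges. The dual complex $\GC_d$ is a dg Lie algebra.

The homology of $\G_d^g$ has been computed numerically for $g\leq 11$ \cite{BW,W3}, and its dimension grows super-exponentially \cite{Bo}. T.~Willwacher proved that $H^0(\GC_2)$ is the Grothendieck--Teichm\"uller Lie algebra $\grt$ \cite{W1}. By a theorem of F.~Brown \cite{Br} it contains a free Lie algebra $\mathfrak f$ on generators $\sigma_3,\sigma_5,\dots$, and by the recent proofs of the Deligne--Drinfeld conjecture \cite{O,W4,Hi} it equals $\mathfrak f$ in every loop order. Explicit cycles are much harder to find. The basic examples in $\G_2$ are the wheels $W_g$ with an odd number $g$ of spokes, which pair non-trivially with $\sigma_g$. In $\G_3$ one obtains trivalent cycles from Lie algebra weight systems.

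Several results describe which graphs are needed to carry the homology. One may discard graphs with a cut vertex \cite{CGV}, graphs with multiple edges other than the theta graph \cite{WZ}, and for $g\geq 3$ all graphs that are not triconnected \cite{W2}. In this paper we determine what the planar graphs contribute. They span a subcomplex $\PG_d\subset\G_d$, and $\PG_2$ contains the wheels. The number of planar graphs grows exponentially with $g$, much faster than the dimension of $\grt$ \cite{T1}, so counting would allow them to detect all of $\grt$. To our knowledge the homology of $\PG_d$ has not been determined before. Our first main result is that in the even case there is nothing besides the wheels.

\begin{main-theorem}\label{thm:even}
For all $g\geq 2$,
\begin{equation*}
H_e(\PG_2^g)=\begin{cases}\K\cdot[W_g] & \text{if $g$ is odd and $e=2g$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
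The same holds for the larger subcomplex of graphs without a $K_{3,3}$ minor.
\end{main-theorem}

The answer in the odd case is different.

\begin{main-theorem}\label{thm:odd}
For all $g\geq 2$,
\begin{equation*}
H_e(\PG_3^g)\cong\begin{cases}\K & \text{if $e=3g-3$,}\\ \K & \text{if $e=2g$, $g\geq 6$ and $g\equiv 2 \bmod 4$,}\\ 0&\text{otherwise.}\end{cases}
\end{equation*}
The class with $3g-3$ edges is given by the top coefficient of the $\mathfrak{sl}_N$ weight system.
\end{main-theorem}

We say that a cycle has \textit{genus at most $h$} if each graph occurring in it can be embedded in the closed orientable surface of genus $h$. Combining Theorem \ref{thm:even} with the Lie bracket, we obtain a result for every surface.

\begin{main-theorem}\label{thm:genus}
Let $h\geq 1$.
\begin{enumerate}
\item Every bracket in $H(\GC_2)$ vanishes on all planar cycles. An iterated bracket of $h+1$ classes, each of which vanishes on the wheels, vanishes on all cycles of genus at most $h$.
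\item Let $\mathfrak f_g$ be the part of $\mathfrak f$ of loop number $g$. The pairing between $\mathfrak f_g$ and the cycles of genus at most $h$ has rank at most
\begin{equation*}
(h+1)\exp\big(\pi\sqrt{2hg}\,\big).
\end{equation*}
\end{enumerate}
\end{main-theorem}

For comparison, $\dim\mathfrak f_g\sim\rho^g/g$, where $\rho=1.3247\ldots$ is the real root of $x^3=x+1$. So even the cycles of genus at most $g/300$ detect only an exponentially small fraction of $\mathfrak f_g$. Since $\mathfrak f_g$ is the full dual of $H_{2g}(\G_2^g)$, the rank in (2) is the dimension of the subspace of $H_{2g}(\G_2^g)$ represented by cycles of genus at most $h$. The Deligne--Drinfeld theorem is needed only for this interpretation, and not for our proofs.

By Steinitz's theorem, triconnected planar graphs are the graphs of convex $3$-polytopes. We compare the complex which they span with $\PG_d$ on one side, and with the genus zero ribbon graph complex on the other. In both comparisons the difference is a complex of series-parallel graphs. For abstract graphs it reduces to the complex of all trees and contributes nothing. For ribbon graphs it reduces to an associahedron, and the action of the dihedral group on the associahedron produces the conditions on $g$ in Theorems \ref{thm:even} and \ref{thm:odd}.

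The removal of cut vertices follows J.~Conant, F.~Gerlits and K.~Vogtmann \cite{CGV}. The use of Tutte's decomposition to pass to triconnected graphs is due to T.~Willwacher \cite{W2}. We prove both reductions in full, because we need them for planar and for ribbon graphs, and for ribbon graphs the second one has a non-zero error term. Two further works are close to ours. J.~Jonsson \cite{J} computed the homology of the complex of all triconnected graphs on a labelled vertex set, with edge deletion as differential, and associahedra appear there as well. J.~Bruce, J.~Bucciarelli and B.~Zacovic \cite{BBZ} were led by computations to conjecture an answer in terms of odd wheels for a complex of regular matroids. We make no claim about that complex.

\subsection{Outline}
In section 2 we define the graph complexes and collect the results from the literature on wheels and on decompositions of graphs.

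In section 3 we introduce the complex $\RG_d$ of graphs drawn on the sphere and compute its homology from that of $\M_{0,n}$.

In section 4 we reduce $\PG_d$ and $\RG_d$ to their triconnected and series-parallel parts.

In section 5 we compute the homology of the series-parallel parts.

In section 6 we prove Theorems \ref{thm:even} and \ref{thm:odd}, and in section 7 we prove Theorem \ref{thm:genus}.

In section 8 we check Theorems \ref{thm:even} and \ref{thm:odd} by hand for $g=5$.

\subsection{Notation}
We work over a field $\K$ of characteristic zero, so taking coinvariants under a finite group is exact. The sign character of the symmetric group $\Sy_n$ is $\sgn$, and the non-trivial character of $\Z_2$ is $\tau$. The top exterior power of a vector space $V$ is $\det V$.

Graphs are finite and connected, and their isomorphisms act on half-edges. Multiple edges and tadpoles are allowed unless we say otherwise. A graph $\Gamma$ with $v(\Gamma)$ vertices and edge set $E(\Gamma)$ has \textit{loop number} $g=|E(\Gamma)|-v(\Gamma)+1$. The word \textit{genus} always refers to surfaces. A graph is \textit{admissible} if all its vertices are at least trivalent. It is \textit{biconnected} if it has at least two edges and any two edges lie on a common simple cycle. It is \textit{triconnected} if it is simple, has at least four vertices, and stays connected after the removal of any two vertices.

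Throughout the paper $n=g+1$. All our complexes are finite-dimensional for fixed $g$. Hence a filtered complex is acyclic if its associated graded complex is, and likewise for quasi-isomorphisms.

\section{Graph complexes}

\subsection{The Kontsevich graph complex and its planar subcomplex}
The orientation lines of a graph $\Gamma$ are
\begin{equation*}
\ori_2(\Gamma)=\det\K^{E(\Gamma)},\qquad \ori_3(\Gamma)=\det\K^{E(\Gamma)}\otimes\det H_1(\Gamma;\K).
\end{equation*}
The second convention is equivalent to the usual one with ordered vertices and directed edges \cite{CV}. If the edge $f$ is not a tadpole, then $H_1(\Gamma/f)=H_1(\Gamma)$, and the rule $f\wedge\omega\mapsto\omega$ defines an isomorphism $\ori_d(\Gamma)\to\ori_d(\Gamma/f)$.

\begin{definition}
For $d\in\{2,3\}$ the \textit{Kontsevich graph complex} in loop number $g$ is
\begin{equation*}
\G_d^g=\bigoplus_\Gamma\ori_d(\Gamma)_{\Aut(\Gamma)},
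\end{equation*}
where $\Gamma$ runs over the isomorphism classes of admissible graphs of loop number $g$ without tadpoles. The differential $\partial$ is the sum of the contractions of all edges, where graphs with tadpoles are set to zero. We denote by $\PG_d^g\subset\NG_d^g\subset\G_d^g$ the subcomplexes spanned by planar graphs and by graphs without a $K_{3,3}$ minor.
\end{definition}

\subsection{The Lie algebra $\GC_2$}
The dual complex $\GC_d$ consists of functions on oriented graphs. A function supported on graphs with $e$ edges and loop number $g$ has degree $e-dg$. The Lie bracket has the form
\begin{equation}\label{eq:bracket}
[\alpha,\beta](\Gamma)=\sum_{A\subset\Gamma}\big(\pm\alpha(A)\beta(\Gamma/A)\pm\beta(A)\alpha(\Gamma/A)\big).
\end{equation}
Here $A$ runs over the connected subgraphs for which $A$ and $\Gamma/A$ are admissible and have no tadpoles. The signs will play no role. Note that the bracket adds loop numbers.

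The wheel $W_g$ is the cone over a cycle of length $g$. It is planar, with $2g$ edges and loop number $g$. Contracting any of its edges creates a double edge, and graphs with a double edge vanish in $\G_2$. Hence $\partial W_g=0$ in $\G_2$.

\begin{theorem}[Willwacher \cite{W1}, Brown \cite{Br}]\label{thm:wheels}
For every odd $g\geq 3$ there is a class $\sigma_g\in H^0(\GC_2)$ of loop number $g$ with $\sigma_g(W_g)\neq 0$. These classes can be chosen so that they freely generate a Lie subalgebra $\mathfrak f$.
\end{theorem}

\subsection{Decompositions and embeddings of graphs}\label{sec:tutte}
Call two edges of a graph equivalent if they are equal or lie on a common simple cycle. The equivalence classes other than the bridges are the \textit{blocks}. A block is either a tadpole or a biconnected graph.

To \textit{glue} two biconnected graphs, we choose an edge in each, identify these two edges together with their ends, and delete the identified edge. The result is biconnected. The two chosen edges are called \textit{virtual}, and the edges that remain are called \textit{real}. A \textit{polygon} is a cycle with at least three edges. A \textit{bond} consists of two vertices, its \textit{poles}, joined by at least three edges.

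\begin{theorem}[Tutte \cite{T2}, see also \cite{CE}]\label{thm:tutte}
Every biconnected graph with at least three edges is obtained in a unique way by gluing polygons, bonds and triconnected graphs along a tree, so that no two polygons and no two bonds are adjacent.
\end{theorem}

We call these graphs the \textit{pieces} of $\Gamma$, and we call $\Gamma$ \textit{series-parallel} if no piece is triconnected. We will use the following standard facts.
\begin{enumerate}
\item[(a)] If $\Gamma$ is glued from $\Gamma_1$ and $\Gamma_2$, then its triconnected pieces are those of $\Gamma_1$ and those of $\Gamma_2$, and $v(\Gamma)-2=(v(\Gamma_1)-2)+(v(\Gamma_2)-2)$. If $\Gamma_1$ has at least three edges and $f$ is a real edge of $\Gamma_1$, then $\Gamma/f$ is biconnected if and only if $\Gamma_1/f$ is. In that case $\Gamma/f$ is glued from $\Gamma_1/f$ and $\Gamma_2$.
\item[(b)] A triconnected graph is a minor of $\Gamma$ if and only if it is a minor of a triconnected piece of a block of $\Gamma$. So planarity and the absence of a $K_{3,3}$ minor depend only on these pieces. A biconnected graph with at least three edges is series-parallel if and only if it has no $K_4$ minor.
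\end{enumerate}
A \textit{rotation system} is a cyclic order of the half-edges at each vertex. It is \textit{spherical} if it comes from an embedding in the oriented sphere.
\begin{enumerate}
\item[(c)] A triconnected planar graph has exactly two spherical rotation systems, and they are reverse to each other \cite{Wh}.
\item[(d)] The spherical rotation systems of a series-parallel graph correspond bijectively to the choices of one spherical rotation system on each of its bonds \cite{DT}. On a bond this is an arbitrary cyclic order at one pole, together with the opposite order at the other pole.
\item[(e)] A triconnected graph without a $K_{3,3}$ minor is planar or equal to $K_5$ \cite{Hal}.
\end{enumerate}

\section{The spherical graph complex $\RG_d$}

\subsection{Definition of the spherical graph complex}
\begin{definition}
A \textit{spherical graph} is an admissible graph, possibly with tadpoles, together with a spherical rotation system given up to simultaneous reversal at all vertices. Its automorphisms are the graph automorphisms which preserve or reverse the rotation system. We set
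\begin{equation*}
\RG_d^g=\bigoplus_\Gamma\ori_d(\Gamma)_{\Aut(\Gamma)},
\end{equation*}
where $\Gamma$ runs over the isomorphism classes of spherical graphs of loop number $g$. The differential is the sum of the contractions of all edges that are not tadpoles.
\end{definition}

A spherical graph of loop number $g$ has $n=g+1$ faces.

\subsection{The homology of $\RG_d$}
\begin{lemma}\label{lem:M0n}
Let $n\geq 3$. The sign representation of $\Sy_n$ does not occur in $H^\bullet(\M_{0,n})$, and the trivial representation occurs only in degree zero.
\end{lemma}

\begin{proof}
This is classical, and we recall the argument. Put $m=n-1\geq 2$. Placing the last point at infinity gives an $\Sy_m$-equivariant map $\Conf_m(\mathbb C)\to\M_{0,n}$. It is a trivial bundle whose fibre is the affine group of $\mathbb C$, so it is injective on cohomology.

By \cite{Co}, $H_\bullet(\Conf_m(\mathbb C))$ is the arity $m$ part of the Gerstenhaber operad. Its trivial and sign components are therefore the parts of weight $m$ of the free Gerstenhaber algebra on one even, respectively odd, generator $x$. If $x$ is odd then $x^2=[x,x]=0$, so the sign component vanishes. If $x$ is even then the part of weight $m$ is spanned by $x^m$ and $x^{m-2}[x,x]$. Hence the invariant cohomology of $\Conf_m(\mathbb C)$ is spanned by $1$ and the class of $\frac{1}{2\pi i}\sum_{j<k}d\log(z_j-z_k)$. The second class is non-zero on the fibre, so it does not come from $\M_{0,n}$.
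\end{proof}

\begin{proposition}\label{prop:R}
The complex $\RG_2^g$ is acyclic. The homology of $\RG_3^g$ is one-dimensional and is concentrated in $e=3g-3$.
\end{proposition}

\begin{proof}
Consider admissible graphs with a spherical rotation system, with faces labelled by $1,\dots,n$, and with positive edge lengths. By the ribbon graph decomposition \cite{Har,K1,L}, the space of these is homeomorphic to $X=\M_{0,n}\times\mathbb R_{>0}^n$. The homeomorphism is equivariant for $\Sy_n\times\Z_2$, where $\Z_2$ reverses the rotation system and acts on $\M_{0,n}$ by complex conjugation. Since $n\geq3$, the labelled graphs have no automorphisms, and each contributes a cell $\mathbb R_{>0}^{E(\Gamma)}$. Let $\widetilde\RG$ be the cellular complex which computes the Borel--Moore homology of $X$. It is the sum of the lines $\det\K^{E(\Gamma)}$, and its differential contracts the edges that are not tadpoles.

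The oriented boundaries of the faces identify $H_1(\Gamma)$ with $\K^n/(1,\dots,1)$, compatibly with contractions. Reversing the rotation system changes the sign of each boundary. Hence
\begin{equation*}
\RG_2^g=\widetilde\RG_{\Sy_n\times\Z_2},\qquad \RG_3^g=\big(\widetilde\RG\otimes\sgn\otimes\tau^{n-1}\big)_{\Sy_n\times\Z_2}.
\end{equation*}
The manifold $X$ has dimension $3n-6=3g-3$, and the group acts on its orientation by $\sgn\otimes\tau^{n-3}$. By Poincar\'e duality,
\begin{equation*}
H_e(\RG_2^g)=\big(H^{3g-3-e}(\M_{0,n})\otimes\sgn\otimes\tau^{n-3}\big)_{\Sy_n\times\Z_2},\qquad H_e(\RG_3^g)=H^{3g-3-e}(\M_{0,n})_{\Sy_n\times\Z_2}.
\end{equation*}
Now apply lemma \ref{lem:M0n}.
\end{proof}

\section{Reducing to triconnected and series-parallel graphs}

In this section $g\geq 3$, and $\C$ is any of the complexes $\PG_d^g$, $\NG_d^g$ and $\RG_d^g$. When $\C=\RG_d^g$, the generators carry their rotation systems and all isomorphisms between them are isomorphisms of spherical graphs.

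\subsection{Removing cut vertices}
\begin{proposition}\label{prop:bi}
The graphs which are not biconnected span an acyclic subcomplex of $\C$.
\end{proposition}

\begin{proof}
In an admissible graph each side of a bridge contains a cycle. So an admissible graph is biconnected if and only if it has exactly one block. Contracting an edge other than a tadpole does not decrease the number of blocks, and hence the graphs with at least two blocks span a subcomplex.

Filter this subcomplex by the number of edges which are not bridges. In the associated graded complex only bridges are contracted. The graph $\Gamma_0$ obtained from $\Gamma$ by contracting all bridges is then preserved by the differential, and it has the same blocks as $\Gamma$. It is enough to show that the summand belonging to a fixed $\Gamma_0$ is acyclic.

For a vertex $x$ of $\Gamma_0$, divide the half-edges at $x$ into classes according to their blocks. Each class has at least two elements. A \textit{split} at $x$ is an unordered partition of the half-edges at $x$ into two non-empty unions of classes. In the spherical case we also require both parts to be intervals for the cyclic order. Two splits are \textit{compatible} if a part of one is contained in a part of the other. Let $Y_x$ be the simplicial complex whose simplices are the sets of pairwise compatible splits at $x$.

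To recover $\Gamma$ from $\Gamma_0$ we replace each vertex by a tree of bridges. Such a tree at $x$ is the same as a simplex of $Y_x$, possibly empty. In the spherical case its rotation system is determined by that of $\Gamma_0$. In the other cases every choice gives a generator of $\C$, by fact (b). So the summand belonging to $\Gamma_0$ is, up to a shift,
\begin{equation*}
\Big(\ori_d(\Gamma_0)\otimes\bigotimes_{x}\widetilde C_\bullet(Y_x)\Big)_{\Aut(\Gamma_0)},
\end{equation*}
where $\widetilde C_\bullet$ denotes augmented simplicial chains.

Some vertex $x$ lies in at least two blocks. Choose a class $B$ at $x$. In the spherical case choose it to be an interval. This is possible because the classes form a non-crossing partition: otherwise two cycles in different blocks would cross at $x$ and meet nowhere else, which cannot happen on the sphere. The split formed by $B$ and its complement is compatible with every split at $x$. Thus $Y_x$ is a cone, and the summand is acyclic.
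\end{proof}

We write $\C^{bi}$ for the quotient complex spanned by biconnected graphs.

\subsection{Removing junctions}
By fact (b) the series-parallel graphs span a subcomplex $\C^{sp}\subset\C^{bi}$.

The graphs which are not triconnected also span a subcomplex of $\C^{bi}$. Indeed, a biconnected graph with at least four edges fails to be triconnected exactly when its edges can be divided into two sets, each of size at least two, which have only two vertices in common. If one of the sets has size two, then its edges are parallel by admissibility, and contracting one of them gives a tadpole. Every other contraction preserves the division or destroys biconnectedness. We write $\C^{tri}$ for the quotient complex spanned by triconnected graphs.

\begin{definition}
Let $\Gamma$ be biconnected and not series-parallel. Remove the triconnected pieces from the tree of theorem \ref{thm:tutte}, and glue together the pieces in each remaining component. In the resulting series-parallel graphs, \textit{mark} the virtual edges which remain to be glued. In addition, wherever two triconnected pieces are glued directly to each other, insert between them a cycle of length two with both edges marked. All these marked graphs are the \textit{junctions} of $\Gamma$.

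The \textit{skeleton} of $\Gamma$ is the disjoint union of its triconnected pieces, together with the set of their virtual edges and the partition of this set according to the junctions.
\end{definition}

The graph $\Gamma$ is triconnected if and only if it has no junction. A vertex of a triconnected piece is always at least trivalent in $\Gamma$. Hence $\Gamma$ is admissible if and only if
\begin{equation}\label{eq:valence}
\text{every bivalent vertex of a junction lies on a marked edge.}
\end{equation}

\begin{proposition}\label{prop:tri}
The projection $\C^{bi}/\C^{sp}\to\C^{tri}$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The kernel is spanned by the graphs with at least one triconnected piece and at least one junction. Filter it by
\begin{equation*}
w(\Gamma)=\sum_Q\big(v(Q)-2\big),
\end{equation*}
where $Q$ runs over the triconnected pieces of $\Gamma$. By fact (a) the number $w$ is additive under gluing, and $w(\Gamma)\leq v(\Gamma)-2$.

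If $f$ is a real edge of a triconnected piece $Q$, then $w(Q/f)\leq v(Q)-3$. So contracting $f$ lowers $w$. Let $f$ instead be an unmarked edge of a junction $J$. If $J/f$ is not biconnected, then $\Gamma/f$ is zero in $\C^{bi}$. Otherwise $J/f$ is series-parallel or a cycle of length two. In the latter case $J$ is a triangle, and both edges of $J/f$ are marked by \eqref{eq:valence}. In either case $\Gamma/f$ has the same skeleton as $\Gamma$, with $J$ replaced by $J/f$.

The associated graded complex is therefore $\bigoplus_\Sigma\C(\Sigma)_{\Aut(\Sigma)}$. Here $\Sigma$ runs over the skeletons with at least one virtual edge, $\C(\Sigma)$ is the complex of graphs whose skeleton is identified with $\Sigma$, and the differential contracts the unmarked edges of junctions. We show that $\C(\Sigma)$ is acyclic.

Fix a virtual edge $m$ of $\Sigma$, and call its ends $u$ and $v$. We use the same letters for the marked edge glued to $m$ and for its ends, and we let $J$ be the junction containing this edge. Write $\C(\Sigma)=A\oplus B$. The space $B$ is spanned by the graphs for which $u$ is bivalent in $J$ and the second edge $f$ at $u$ is unmarked. The space $A$ is spanned by all other graphs. For a graph in $B$, contracting an edge different from $f$ gives zero or another graph in $B$.

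We claim that contracting $f$ is a bijection from the graphs in $B$ to the graphs in $A$. Let $u'$ be the other end of $f$. The graph $J/f$ is biconnected, because it arises by suppressing a bivalent vertex. The merged vertex has the valence of $u'$. If this valence is two, then the second edge at $u'$ is marked by \eqref{eq:valence}. So $\Gamma/f$ lies in $A$. Conversely, for a graph in $A$ we subdivide $m$ inside $J$ and unmark the half adjacent to $u$. The old vertex $u$ is at least trivalent or lies on another marked edge, so \eqref{eq:valence} still holds. The result lies in $B$, and the two operations are mutually inverse. By fact (b) they preserve the generators of $\PG_d^g$ and of $\NG_d^g$.

In the spherical case we must also match the rotation systems. Let $\Gamma$ be a graph in $A$. The edge $m$ divides it into two subgraphs $\Gamma_1$ and $\Gamma_2$ meeting in $u$ and $v$, where $\Gamma_1$ is the side of the triconnected piece $Q$ containing $m$. The inverse operation separates the half-edges of $\Gamma_1$ at $u$ from those of $\Gamma_2$ by a new edge $f$. So we have to check that the former are an interval for the cyclic order at $u$. As $Q$ is triconnected, $\Gamma_1$ has no edge from $u$ to $v$, and it stays connected when $u$ and $v$ are removed. Thus any two half-edges of $\Gamma_1$ at $u$ lie on a cycle in $\Gamma_1$ which avoids $v$. Every half-edge of $\Gamma_2$ at $u$ starts a path to $v$ in $\Gamma_2$, and this path meets the cycle only at $u$. So all half-edges of $\Gamma_2$ at $u$ lie on the same side of the cycle, which gives the interval property. The rotation system of $\Gamma$ therefore lifts uniquely, and the claim follows.

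The bijection identifies the groups of automorphisms over $\Sigma$, and the isomorphism $\ori_d(\Gamma)\to\ori_d(\Gamma/f)$ is equivariant. Hence the component $B\to A$ of the differential is an isomorphism. It follows that $\C(\Sigma)=B\oplus\partial B$ with $\partial$ injective on $B$, so $\C(\Sigma)$ is acyclic.
\end{proof}

Propositions \ref{prop:bi} and \ref{prop:tri} give the following corollary.

\begin{corollary}\label{cor:les}
There is a long exact sequence
\begin{equation*}
\cdots\to H_e(\C^{sp})\to H_e(\C)\to H_e(\C^{tri})\to H_{e-1}(\C^{sp})\to\cdots.
\end{equation*}
\end{corollary}

\section{The series-parallel complexes}

We keep $g\geq 3$ fixed and omit it from the notation. Series-parallel graphs are planar, so $\NG_d^{sp}=\PG_d^{sp}$. The goal of this section is to compute the homology of $\PG_d^{sp}$ and $\RG_d^{sp}$.

\subsection{Doubled trees}
Let $\mathcal T_n$ be the complex of trees with $n$ labelled leaves whose inner vertices are at least trivalent. A tree is oriented by an ordering of its inner edges, and the differential contracts inner edges. Let $\mathcal A_n\subset\mathcal T_n$ be the subcomplex of trees that can be drawn in a regular $n$-gon with the leaf $i$ ending on the $i$-th side. The group $\Sy_n$ acts on $\mathcal T_n$, and the dihedral subgroup $D_n$ of order $2n$ preserves $\mathcal A_n$.

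\begin{definition}
The \textit{double} $D(T)$ of a tree $T$ is obtained from two copies $T^+$ and $T^-$ by fusing the two copies of each leaf into a single edge. We call these $n$ edges the \textit{middle edges}. Each inner edge $a$ of $T$ gives two edges $a^+$ and $a^-$ of $D(T)$. If $s$ assigns a sign to each inner edge of $T$, then $D_s(T)$ is obtained from $D(T)$ by contracting all the edges $a^{-s(a)}$.
\end{definition}

The graph $D(T)$ is series-parallel of loop number $n-1$. Its pieces are one bond for each inner vertex of $T$ and one quadrilateral for each inner edge. The real edges of the bonds are the middle edges. In $D_s(T)$ the quadrilaterals become triangles. For $T$ in $\mathcal A_n$, these graphs are drawn on the sphere obtained by doubling the $n$-gon.

Let $L_2$ be the determinant of the set of middle edges, and let $L_3=L_2\otimes\det H_1(D(T))$. Measuring the flow through the middle edges from $T^-$ to $T^+$ identifies $H_1(D(T))$ with $\{x\in\K^n:\sum x_i=0\}$. So the line $L_d$ does not depend on $T$. Let $\Z_2$ exchange the two copies of $T$. As characters of $\Sy_n\times\Z_2$ we then have
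\begin{equation}\label{eq:L}
L_2=\sgn,\qquad L_3=\sgn\otimes\sgn\otimes\tau^{n-1}=\tau^{n-1}.
\end{equation}
For a tree with inner edges $a_1,\dots,a_k$ and for $\lambda\in L_d$, put
\begin{equation*}
\iota\big((T,a_1\wedge\dots\wedge a_k)\otimes\lambda\big)=2^{-k}\sum_s\Big(D_s(T),\ a_1^{s(a_1)}\wedge\dots\wedge a_k^{s(a_k)}\wedge\lambda\Big).
\end{equation*}
The graphs on the right have $n+k$ edges.

\begin{proposition}\label{prop:iota}
Let $\Z_2$ act trivially on trees. Then $\iota$ defines quasi-isomorphisms
\begin{equation*}
(\mathcal T_n\otimes L_d)_{\Sy_n\times\Z_2}\to\PG_d^{sp},\qquad(\mathcal A_n\otimes L_d)_{D_n\times\Z_2}\to\RG_d^{sp}.
\end{equation*}
\end{proposition}

\begin{proof}
The sum over $s$ is invariant under $s\mapsto-s$, so $\iota$ descends to the coinvariants. Contracting a real edge of a bond destroys biconnectedness, so the middle edges do not contribute to $\partial\iota$. Contracting $a^{s(a)}$ in $D_s(T)$ gives $D_{s'}(T/a)$, where $s'$ is the restriction of $s$, and each $s'$ arises twice. Hence $\iota$ is a chain map.

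Filter the source by the number of inner vertices and the target by the number of bonds. The associated graded of the source has zero differential. We compute the homology of the associated graded of the target.

A series-parallel graph is admissible if and only if none of its polygons has two consecutive real edges. A polygon then has $r\geq 2$ virtual edges, and each of the $r$ gaps between them is either empty or filled with one real edge. If $r=2$, at least one gap is filled. There are no other constraints. Contracting the real edge of a triangle merges two bonds and lowers the filtration. So the graded differential contracts only the real edges of polygons with at least four edges.

This differential preserves the graph $\widehat\Gamma$ obtained from $\Gamma$ by filling all gaps. By fact (d), the spherical rotation systems of $\Gamma$ and of $\widehat\Gamma$ correspond to each other. The summand belonging to $\widehat\Gamma$ is therefore
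\begin{equation*}
\Big(\bigotimes_p K_p\otimes L\Big)_{\Aut(\widehat\Gamma)}.
\end{equation*}
Here $p$ runs over the polygons, and $K_p$ is spanned by the allowed sets of filled gaps of $p$. The line $L$ is the determinant of the set of real edges of the bonds, tensored with $\det H_1(\widehat\Gamma)$ if $d=3$.

If $p$ has $r\geq 3$ virtual edges, then all sets of gaps are allowed. So $K_p$ is the augmented chain complex of a simplex, and the summand is acyclic. If $r=2$, then $K_p$ is the unaugmented chain complex of an interval, and its homology is spanned by the average of the two end points.

If $r=2$ for every polygon, then $\widehat\Gamma=D(T)$ and $L=L_d$. The inner vertices of $T$ are the bonds, its inner edges are the polygons, and its leaves are the real edges of the bonds. By the uniqueness in theorem \ref{thm:tutte}, every automorphism of $D(T)$ induces one of the unlabelled tree $T$. If it induces the identity, it is determined by its action on the poles of one bond. So $\Aut(D(T))=\Aut(T)\times\Z_2$ in the abstract case.

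In the spherical case, fact (d) shows that a spherical rotation system on $D(T)$ is the same as a rotation system on $T$, and that exchanging $T^+$ and $T^-$ reverses it. So the spherical graphs $D(T)$ correspond to the $D_n$-orbits of trees in $\mathcal A_n$, and the automorphism group is the product of the stabilizer in $D_n$ with $\Z_2$.

In both cases the homology of the summand of $D(T)$ is the space of coinvariants of the line spanned by $\frac12(a_1^++a_1^-)\wedge\dots\wedge\frac12(a_k^++a_k^-)\wedge\lambda$. The map $\iota$ identifies the summand of $T$ in the source with this space.
\end{proof}

\subsection{The homology of $\PG_d^{sp}$ and $\RG_d^{sp}$}
\begin{proposition}\label{prop:sp}
Let $g\geq 3$.
\begin{enumerate}
\item The complex $\PG_d^{sp}$ is acyclic.
\item The homology of $\RG_d^{sp}$ is concentrated in $e=2g-1$. It is one-dimensional if $d=2$ and $g$ is odd, or if $d=3$ and $g\equiv 2\bmod 4$. Otherwise it is zero.
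\end{enumerate}
\end{proposition}

\begin{proof}
(1) As a representation of $\Sy_{n-1}$, the homology of $\mathcal T_n$ is $\mathrm{Lie}(n-1)\otimes\sgn$, where $\mathrm{Lie}(m)$ is the multilinear part of the free Lie algebra on $m$ generators \cite{RW}. The free graded Lie algebra on one even or odd generator vanishes in weights $m\geq 3$. So for $n\geq 4$ the representation $\mathrm{Lie}(n-1)$ contains neither the trivial nor the sign representation. The claim follows from proposition \ref{prop:iota} and \eqref{eq:L}.

(2) The trees in $\mathcal A_n$ are dual to the dissections of the $n$-gon by non-crossing diagonals. Let $V$ be the space of real functions on the corners of the $n$-gon, modulo the restrictions of affine functions on the plane. It has dimension $n-3$. The secondary fan of the $n$-gon is a complete simplicial fan in $V$ whose cones correspond to the dissections \cite[Chapter 7]{GKZ}, and it is invariant under the linear action of $D_n$. Hence $\mathcal A_n$ is the augmented chain complex of a triangulation of the unit sphere of $V$. Its homology is one-dimensional and is carried by trees with $n-3$ inner edges. This corresponds to $e=2n-3=2g-1$. The group $D_n$ acts on this homology by $\chi=\det V$.

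The group $D_n$ is generated by the rotation $r$ through $2\pi/n$ and a reflection $t$ whose axis passes through a corner. The character $\chi$ is the sign of the permutation of the corners, multiplied by the determinant on the plane. Recall that $\sgn$ is the sign of the permutation of the sides. If $n$ is odd, then $t$ acts by $(n-1)/2$ transpositions both on corners and on sides. If $n$ is even, it acts by $(n-2)/2$ transpositions on corners and by $n/2$ transpositions on sides. Therefore
\begin{equation*}
\chi(r)=\sgn(r)=(-1)^{n-1},\qquad\chi(t)=(-1)^n\sgn(t).
\end{equation*}
By proposition \ref{prop:iota}, the homology of $\RG_d^{sp}$ is one-dimensional if the character $\chi\otimes L_d$ of $D_n\times\Z_2$ is trivial, and zero otherwise.

For $d=2$ this character is $\chi\otimes\sgn$. It is trivial on $r$ and on $\Z_2$, and it takes the value $(-1)^n$ on $t$. So it is trivial exactly when $g=n-1$ is odd.

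For $d=3$ it is $\chi\otimes\tau^{n-1}$. It is trivial on $r$ and on $\Z_2$ exactly when $n$ is odd, and then its value on $t$ is $-(-1)^{(n-1)/2}$. So it is trivial exactly when $g\equiv 2\bmod 4$.
\end{proof}

\section{Homology of $\PG_2$ and $\PG_3$}

\subsection{The complex of $3$-polytopes}
\begin{proposition}\label{prop:main}
For $g\geq 3$ there are isomorphisms
\begin{equation*}
H_e(\PG_d^g)\cong H_e(\PG_d^{tri})\cong H_e(\RG_d^g)\oplus H_{e-1}(\RG_d^{sp}).
\end{equation*}
\end{proposition}

\begin{proof}
The first isomorphism follows from corollary \ref{cor:les} for $\C=\PG_d^g$ and proposition \ref{prop:sp}(1). By fact (c), a triconnected planar graph is a spherical graph in exactly one way, and all its automorphisms are automorphisms of this spherical graph. Hence $\PG_d^{tri}=\RG_d^{tri}$. Now use corollary \ref{cor:les} for $\C=\RG_d^g$. The homology of $\RG_d^{sp}$ lies in $e=2g-1$ by proposition \ref{prop:sp}, and that of $\RG_d^g$ lies in $e=3g-3$ by proposition \ref{prop:R}. These numbers are different for $g\geq 3$, so the map between the two homologies is zero. This gives the second isomorphism.
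\end{proof}

\subsection{The even complex}
\begin{proof}[Proof of Theorem \ref{thm:even}]
For $g=2$ the only admissible graph without tadpoles is the theta graph, and it vanishes in $\G_2$. Let $g\geq 3$. By propositions \ref{prop:main}, \ref{prop:R} and \ref{prop:sp}, the space $H_e(\PG_2^g)$ is one-dimensional if $g$ is odd and $e=2g$, and zero otherwise. For odd $g$ the wheel is a planar cycle with $2g$ edges. By theorem \ref{thm:wheels} it is not a boundary even in $\G_2$, so its class spans the homology.

A transposition of two vertices of $K_5$ exchanges three pairs of edges, so $K_5$ vanishes in $\G_2$. By fact (e) we get $\NG_2^{tri}=\PG_2^{tri}$. The projections of $\PG_2^g$ and $\NG_2^g$ to this complex are both quasi-isomorphisms, by corollary \ref{cor:les} and proposition \ref{prop:sp}(1). Hence so is the inclusion $\PG_2^g\subset\NG_2^g$.
\end{proof}

Taking the Euler characteristic of $\PG_2^{tri}$ gives an identity for convex polytopes.

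\begin{corollary}
Let $n\geq 4$. Consider the combinatorial types of $3$-polytopes with $n$ facets all of whose automorphisms permute the edges evenly. The number of those with an even number of edges, minus the number of those with an odd number of edges, is $1$ for even $n$ and $0$ for odd $n$.
\end{corollary}

\subsection{The odd complex}
\begin{proof}[Proof of Theorem \ref{thm:odd}]
For $g=2$ the complex is spanned by the theta graph, which is non-zero in $\G_3$ and has three edges. For $g\geq 3$ the dimensions follow from propositions \ref{prop:main}, \ref{prop:R} and \ref{prop:sp}.

Let $c(\Gamma)$ be the coefficient of $N^{g+1}$ in the $\mathfrak{sl}_N$ weight of an oriented trivalent graph of loop number $g$. The function $c$ satisfies the IHX relation, so $\sum_\Gamma c(\Gamma)\,\Gamma/|\Aut(\Gamma)|$ is a cycle. By \cite{BN}, $c$ vanishes on non-planar graphs and is non-zero on biconnected planar ones. So this cycle is planar and non-zero. It is not a boundary, because admissible graphs have at most $3g-3$ edges.
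\end{proof}

\begin{remark}
The map $H(\PG_2)\to H(\G_2)$ is injective by Theorem \ref{thm:even} and theorem \ref{thm:wheels}. The map $H(\PG_3)\to H(\G_3)$ is not injective, since $H_{20}(\G_3^{10})=0$ according to the computations in \cite{BW,W3}.
\end{remark}

\section{The genus filtration of $\GC_2$}

\subsection{Genus and the Lie bracket}
Let $\gamma(\Gamma)$ be the least genus of a closed orientable surface in which $\Gamma$ embeds. Contracting an edge does not increase $\gamma$. So the functions which vanish on all graphs with $\gamma<h$ form a subcomplex $F^h\subset\GC_2$. Let $F^hH$ be the image of $H(F^h)$ in $H(\GC_2)$. The quotient $\GC_2/F^h$ is dual to the subcomplex of graphs with $\gamma<h$. Hence a class lies in $F^hH$ if and only if it vanishes on all cycles of genus at most $h-1$.

\begin{lemma}\label{lem:genus}
If $A$ is a connected subgraph of $\Gamma$, then $\gamma(A)+\gamma(\Gamma/A)\leq\gamma(\Gamma)$. Consequently $[F^a,F^b]\subset F^{a+b}$.
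\end{lemma}

\begin{proof}
Embed $\Gamma$ in a surface $X$ of genus $\gamma(\Gamma)$, and let $U$ be a small regular neighbourhood of $A$. It is a connected surface of some genus $k\geq\gamma(A)$. Replace $U$ by a sphere with the same number of holes, glued in compatibly with the orientations. The result $X'$ is a closed connected orientable surface, and its genus is $\gamma(\Gamma)-k$ by a count of Euler characteristics.

The edges outside $A$ meet $\partial U$ in finitely many points. On each boundary circle choose an arc which contains all these points, and choose a disc in the new sphere with holes whose boundary contains these arcs. Joining the points to the centre of the disc gives an embedding of $\Gamma/A$ in $X'$. This proves the inequality. The second statement now follows from \eqref{eq:bracket}.
\end{proof}

\subsection{Cycles of bounded genus}
\begin{proof}[Proof of Theorem \ref{thm:genus}]
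(1) By Theorem \ref{thm:even}, $F^1H$ consists exactly of the classes which vanish on the wheels. By lemma \ref{lem:genus}, $F^1$ is a dg ideal. The cohomology of $\GC_2/F^1$ is dual to $H(\PG_2)$, so it is concentrated in odd loop numbers. The bracket adds loop numbers, and therefore vanishes on this cohomology. Thus every bracket in $H(\GC_2)$ lies in $F^1H$. By lemma \ref{lem:genus} again, an iterated bracket of $h+1$ classes from $F^1H$ lies in $F^{h+1}H$.

(2) Let $\mathfrak c_1=[\mathfrak f,\mathfrak f]$ and $\mathfrak c_{j+1}=[\mathfrak c_1,\mathfrak c_j]$. By (1) we have $\mathfrak c_{h+1}\subset F^{h+1}H$. So the rank of the pairing is at most the dimension of $\mathfrak f/\mathfrak c_{h+1}$ in loop number $g$.

Put $p(t)=\prod_{j\geq1}(1-t^j)^{-1}$. We compare Hilbert series coefficientwise. The series of $\mathfrak f/\mathfrak c_1$ and of the polynomial ring $\K[\sigma_3,\sigma_5,\dots]$ are both bounded by $p(t)$. The space $\mathfrak c_1/\mathfrak c_2$ is a module over this ring generated by the brackets $[\sigma_a,\sigma_b]$, so its series is bounded by $p(t)^3$. The space $\mathfrak c_j/\mathfrak c_{j+1}$ is a quotient of $(\mathfrak c_1/\mathfrak c_2)^{\otimes j}$. Hence the series of $\mathfrak f/\mathfrak c_{h+1}$ is bounded by $(h+1)p(t)^{3h}$. For $x>0$ we have
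\begin{equation*}
\log p(\exp(-x))=\sum_{k\geq1}\frac{1}{k(\exp(kx)-1)}\leq\frac{\pi^2}{6x}.
\end{equation*}
So the coefficient of $t^g$ is at most $(h+1)\exp\big(\frac{\pi^2h}{2x}+gx\big)$. Taking $x=\pi\sqrt{h/(2g)}$ gives the stated bound.
\end{proof}

\begin{example}
The class $\mathrm{ad}_{[\sigma_3,\sigma_5]}^{\,h-1}[\sigma_3,\sigma_7]$ is non-zero because $\mathfrak f$ is free. It has loop number $8h+2$ and lies in $F^hH$. So every cycle which detects it contains a graph of genus at least $h$.
\end{example}

\section{Explicit example in loop number five}

There are seven $3$-polytopes with six facets, and they are distinguished by the sizes of their facets. An automorphism acts on $\ori_2$ by the sign of the permutation of the edges. By the description of $H_1$ in the proof of proposition \ref{prop:R}, its action on $\ori_3$ has two more factors when $n=6$. They are the sign of the permutation of the facets, and $-1$ if the automorphism reverses the orientation of the sphere. The table shows the resulting contribution of each polytope.

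\begin{center}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
polytope & facets & $e$ & $|\Aut|$ & $\PG_2^{tri}$ & $\PG_3^{tri}$\\
\hline
bipyramid & $3,3,3,3,3,3$ & $9$ & $12$ & $0$ & $0$\\
$W_5$ & $5,3,3,3,3,3$ & $10$ & $10$ & $\K$ & $0$\\
$Z$ & $4,4,3,3,3,3$ & $10$ & $2$ & $\K$ & $0$\\
$X$ & $5,4,4,3,3,3$ & $11$ & $2$ & $\K$ & $0$\\
$Y$ & $4,4,4,4,3,3$ & $11$ & $4$ & $0$ & $\K$\\
cube & $4,4,4,4,4,4$ & $12$ & $48$ & $0$ & $\K$\\
$U$ & $5,5,4,4,3,3$ & $12$ & $4$ & $0$ & $\K$\\
\hline
\end{tabular}
\end{center}

The polytope $X$ has exactly three edges which lie in no triangle. Contracting the edge between the two quadrilaterals gives $W_5$. The other two edges are exchanged by the reflection of $X$, and contracting either of them gives $Z$. With suitable orientations we get $\partial X=W_5-2Z$ in $\PG_2^{tri}$. So the even homology is spanned by $[W_5]=2[Z]$, as Theorem \ref{thm:even} states.

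All twelve edges of the cube are equivalent, and contracting one of them gives $Y$. So the boundary of the cube in $\PG_3^{tri}$ is $\pm12\,Y$. The odd homology is therefore one-dimensional and is carried by trivalent graphs, as Theorem \ref{thm:odd} states.

\end{document}
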